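\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Scalar curvature bounds and the topology of piecewise flat three dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A piecewise flat three-manifold is obtained by gluing Euclidean tetrahedra along their faces. Its curvature lies on the edges, where it is measured by the angle deficits of Regge \cite{Reg}. Glickenstein \cite{G} collected these deficits into a scalar curvature $K_i$ at the vertices, which is the gradient of the Einstein-Hilbert-Regge functional under discrete conformal variations. He set the goal of proving, for piecewise flat manifolds, the theorems known for Riemannian ones. The central theorems on scalar curvature are those of Schoen-Yau \cite{SY} and Gromov-Lawson \cite{GL}: its sign restricts the topology, and a torus of nonnegative scalar curvature is flat. In this paper we prove that $K_i$ obeys these theorems.

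Topological restrictions are known when \emph{every} angle deficit is nonnegative; see Cheeger \cite{Che}, Lebedeva-Matveev-Petrunin-Shevchishin \cite{LMPS}, and Li-Mantoulidis \cite{LM}. That hypothesis corresponds to nonnegative sectional curvature. The condition $K_i\geq0$ is much weaker, since it only involves one weighted sum of deficits at each vertex. It allows edges with cone angle larger than $2\pi$, along which the curvature of the metric is a negative singular measure.

The study of $K_i$ began with the sphere packings of Cooper and Rivin \cite{CR}, and has mostly concerned a single conformal class on a single triangulation (see, e.g., \cite{G} \cite{Xu}). Discrete Yamabe invariants were proposed by Champion-Glickenstein-Young \cite{CGY} and by Ge-Jiang-Shen \cite{GJS}, and the latter ask, for sphere packings, how the possible curvatures depend on the topology. The closest work across conformal classes is infinitesimal: Izmestiev and Schlenker \cite{IS} found the signature of the Hessian of Regge's functional on a triangulated convex polyhedron. There are also convergence theorems, starting with Cheeger-M\"{u}ller-Schrader \cite{CMS} (see also \cite{Chr} \cite{GN}). These start from a fixed smooth metric and have error terms, so they do not decide whether a given triangulated torus can have $K_i>0$.

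We show that a lower bound for $K_i$ passes to a nearby smooth metric, as a lower bound for the conformal Laplacian. The hypotheses are local and scale invariant: the triangulation is uniformly weighted Delaunay, and its angle deficits are below a constant depending only on the uniformity. No smooth metric is given, the deficits need not be of the order of the squared edge lengths, and the sizes of distant simplices are unrelated. The result is not tied to a particular conformal structure. It follows that, in this class, $K_i>0$ can be achieved on exactly those closed three-manifolds which admit positive scalar curvature, and that on all others $K_i\geq0$ forces flatness. On the latter manifolds the discrete Yamabe invariant tends to the smooth one; on a hyperbolic manifold it therefore recovers the volume. The smallness of the deficits cannot be omitted, for without it every closed three-manifold has $K_i>0$ on some uniformly Delaunay triangulation. We do not compute the constant, and we treat only dimension three.

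The proof rests on a smooth interpretation of discrete conformal variations. Let $N$ be the vector field pointing from each point to the center of its tetrahedron. The weighted Delaunay condition says that $g+\nabla N\geq0$. Rescaling about the centers replaces the coframe by its image under $e^f(I-N\otimes df)$, and we show that the total curvature of the result is controlled by $\sum e^{f_i}K_i$. A fixed point argument then produces one such metric whose smooth scalar curvature has a sign.

Section \ref{s:structures} contains the definitions and the statements. Section \ref{s:variations} derives two variation formulas, one discrete and one smooth. Section \ref{s:model} constructs a smooth metric and vector field which represent $K_i$, and Section \ref{s:fixed} completes the proof of the main result, Theorem \ref{t:main}. Section \ref{s:examples} gives the examples of Theorems \ref{t:converse} and \ref{t:large}. Section \ref{s:rigidity} deduces Corollaries \ref{c:sign} and \ref{c:yamabe} on rigidity and on the Yamabe invariant.

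\section{Geometric structures and curvature\label{s:structures}}

\subsection{Metric structure}

Throughout, $M$ is a closed connected three-manifold and $T$ is a triangulation of $M$. We use the metrics of \cite{G}.

\begin{definition}
A \emph{metric} $d$ on $(M,T)$ assigns a real number $d_{ij}$ to each directed edge, so that the lengths $\ell_{ij}=d_{ij}+d_{ji}$ make every tetrahedron a nondegenerate Euclidean tetrahedron, and so that on every triangle
\begin{equation}
(d_{ij}^2-d_{ji}^2)+(d_{jk}^2-d_{kj}^2)+(d_{ki}^2-d_{ik}^2)=0.\label{e:closed}
\end{equation}
\end{definition}

Examples are the perpendicular bisector metrics $d_{ij}=\ell_{ij}/2$, which exist on every piecewise flat manifold, and the metrics coming from sphere packings with any inversive distances. By (\ref{e:closed}), each tetrahedron has a \emph{center} whose projection to the edge $\{i,j\}$ is at signed distance $d_{ij}$ from the vertex $v_i$. Let $h_{ijk,l}$ be the signed height of the center of $\{i,j,k,l\}$ above the face $\{i,j,k\}$, positive on the side of $v_l$.

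\begin{definition}
Let $\kappa>0$. The metric $d$ is \emph{$\kappa$-regular} if every tetrahedron $\{i,j,k,l\}$, with diameter $D$ and volume $V_{ijkl}$, satisfies
\[
V_{ijkl}\geq\kappa D^3,\qquad|d_{ij}|\leq D/\kappa,\qquad h_{ijk,l}+h_{ijk,m}\geq\kappa D
\]
for every labeling of its vertices, where $\{i,j,k,m\}$ is the adjacent tetrahedron.
\end{definition}

The last inequality is the weighted Delaunay condition with a margin. Centers need not lie inside their simplices.

\subsection{Curvature}

Let $\varepsilon_{ij}$ be $2\pi$ minus the sum of the dihedral angles at $\{i,j\}$. The \emph{scalar curvature} of \cite{G} is
\[
K_i=\sum_j\varepsilon_{ij}d_{ij}.
\]
The sum $\sum_iK_i=\sum\varepsilon_{ij}\ell_{ij}$ is the Einstein-Hilbert-Regge functional $\mathcal{EHR}$, which corresponds to $\frac12\int R\,dV$. To compare $K_i$ with a number we need vertex volumes $m_i$. We allow either of two choices: the barycentric volume $m_i=\frac14\sum V_{ijkl}$, or $m_i=\frac13V_i$, where $V_i$ is the conformal derivative of the total volume $\mathcal{V}$ computed in \cite{G}. In both cases each tetrahedron distributes its volume among its vertices, with coefficients which add up to one and are bounded in terms of $\kappa$.

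\begin{definition}
The metric $d$ has \emph{scalar curvature at least $\sigma$} if $K_i\geq\frac12\sigma m_i$ for all $i$.
\end{definition}

For instance, constant scalar curvature $\lambda$ in the sense of \cite{G} is the case of equality with $\sigma=6\lambda$.

\begin{theorem}
\label{t:main}For all $\kappa,\eta>0$ there is $\varepsilon_0=\varepsilon_0(\kappa,\eta)>0$ with the following property. Let $(M,T,d)$ be $\kappa$-regular with scalar curvature at least $\sigma$, and suppose that on every edge
\begin{equation}
|\varepsilon_{ij}|\leq\varepsilon_0,\qquad|\sigma|\ell_{ij}^2\leq\varepsilon_0.\label{e:small}
\end{equation}
Then $M$ has a smooth metric $\Gamma$, which is $(1+\eta)$-bi-Lipschitz to the piecewise flat metric, such that the lowest eigenvalue of its conformal Laplacian satisfies
\[
\lambda_1(-8\triangle_\Gamma+R_\Gamma)\geq\sigma-\eta|\sigma|.
\]
The inequality is strict unless all $\varepsilon_{ij}$ vanish.
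\end{theorem}

Note that there is no loss when $\sigma=0$. The next theorem is a converse, and the one after it shows that the bound on the deficits is needed.

\begin{theorem}
\label{t:converse}There is a universal $\kappa_0>0$ such that if $g$ is a smooth metric on $M$ with $R_g>\sigma$, then $M$ has a sequence of $\kappa_0$-regular perpendicular bisector metrics with scalar curvature at least $\sigma$ (for barycentric volumes), for which $\max\ell_{ij}\to0$, $\max|\varepsilon_{ij}|\to0$, and $\mathcal{V}\to\operatorname{Vol}(g)$.
\end{theorem}

\begin{theorem}
\label{t:large}There is a universal $\kappa_1>0$ such that every $M$ has a $\kappa_1$-regular perpendicular bisector metric with $K_i>0$ for all $i$.
\end{theorem}

\begin{corollary}
\label{c:sign}Let $0<\kappa\leq\kappa_0$, and consider $\kappa$-regular metrics, on all triangulations of $M$, with $|\varepsilon_{ij}|\leq\varepsilon_0(\kappa,\frac12)$.
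\begin{enumerate}
\item One of them has $K_i>0$ for all $i$ if and only if $M$ has a Riemannian metric of positive scalar curvature.
\item If $M$ has no Riemannian metric of positive scalar curvature, then any of them with $K_i\geq0$ for all $i$ is flat, i.e., all $\varepsilon_{ij}=0$.
\end{enumerate}
\end{corollary}

For orientable $M$, the second case occurs exactly when $M$ has an aspherical prime summand. This follows from the work of Gromov-Lawson and Perelman; see \cite[Theorem 3]{KN}.

Finally, let $\mathcal{Y}(M)$ be the smooth Yamabe invariant, the supremum over conformal classes of the infimum of $\int R\,dV/\operatorname{Vol}^{1/3}$. Let $\mathcal{Y}_{\kappa,\varepsilon_0}(M)$ be the supremum of $\sigma\mathcal{V}^{2/3}$ over all triangulations and all $\kappa$-regular metrics which have scalar curvature at least $\sigma$, for barycentric volumes, and satisfy (\ref{e:small}). When $K_i=\frac12\sigma m_i$, the quantity $\sigma\mathcal{V}^{2/3}$ is the normalized functional $2\mathcal{EHR}/\mathcal{V}^{1/3}$.

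\begin{corollary}
\label{c:yamabe}If $\mathcal{Y}(M)\leq0$ and $0<\kappa\leq\kappa_0$, then $\mathcal{Y}_{\kappa,\varepsilon_0}(M)\to\mathcal{Y}(M)$ as $\varepsilon_0\to0$. In particular, if $M$ is orientable and hyperbolic, the limit is $-6\operatorname{Vol}_{\mathrm{hyp}}(M)^{2/3}$.
\end{corollary}

\section{Variations of total curvature\label{s:variations}}

In Sections \ref{s:variations}--\ref{s:fixed} we assume the hypotheses of Theorem \ref{t:main}. The number $\varepsilon_0$ will be chosen after all other parameters.

\begin{notation}
Positive constants $c,C$, and the constants in $O(\cdot)$, depend only on $\kappa$. Let $r_i$ be the shortest edge length at $v_i$, let $\St_i$ be the closed star of $v_i$, and let $U_i$ be the union of the stars of the vertices of $\St_i$. Put
\[
E_i=\max\{|\varepsilon_{jk}|:\{j,k\}\subset\St_i\}.
\]
\end{notation}

A vertex link with $n$ vertices has $2n-4$ spherical triangles, each of area at least $c$. Its total area is $4\pi-\sum_j\varepsilon_{ij}\leq4\pi+n\varepsilon_0$. Thus $n\leq C$. Consequently all edges in $U_i$ have length comparable to $r_i$, and the $U_i$ have bounded overlap.

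\subsection{Variation of lengths}

We first gain a positive term by one step of the gradient flow of $\mathcal{EHR}$. This is a discrete form of Bourguignon's perturbation in the Ricci direction (see \cite{KW}). For $0<\tau<1$ define $d'$ by
\[
d'_{ij}+d'_{ji}=\ell'_{ij}=(1+\tau\varepsilon_{ij})\ell_{ij},\qquad d'^{\,2}_{ij}-d'^{\,2}_{ji}=d_{ij}^2-d_{ji}^2.
\]
Then (\ref{e:closed}) still holds, and $d'_{ij}-d_{ij}=O(\tau|\varepsilon_{ij}|r_i)$. So $d'$ is a $\frac\kappa2$-regular metric with deficits $\varepsilon'_{ij}=O(E_i)$. Let $K'_i$ be its scalar curvature.

\begin{proposition}
\label{p:gain}Let $u_i$ be real numbers, and let $o_i$ be the maximum of $|u_j-u_i|$ over the neighbors $j$ of $i$. For $\tau$ sufficiently small in terms of $\kappa$,
\[
\sum_iu_i^2K'_i\geq\sum_iu_i^2K_i+\sum_ir_i\left(c\tau E_i^2u_i^2-C\tau E_i|u_i|o_i-C\varepsilon_0o_i^2\right).
\]
\end{proposition}

\begin{proof}
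For an edge $e=\{j,k\}$ put $n_e=u_j^2d_{jk}+u_k^2d_{kj}$, and define $n'_e$ likewise. Then
\[
\sum_iu_i^2(K'_i-K_i)=\sum_e\varepsilon_e(n'_e-n_e)+\sum_en'_e(\varepsilon'_e-\varepsilon_e).
\]
We use $|u_j^2-u_i^2|\leq2|u_i|o_i+o_i^2$ for adjacent $i,j$. In the first sum,
\[
\varepsilon_e(n'_e-n_e)=\tau\ell_e\varepsilon_e^2u_j^2+O(\tau r_j\varepsilon_e^2|u_k^2-u_j^2|).
\]
For each $i$ there is an edge of $\St_i$ with $|\varepsilon_e|=E_i$, and at its endpoints $u_j^2\geq\frac12u_i^2-o_i^2$. This gives the positive term.

Write the second sum as a sum over tetrahedra of $-\sum_en'_e(\beta'_e-\beta_e)$, where $\beta_e$ and $\beta'_e$ are the dihedral angles. If $i$ is a vertex of the tetrahedron, then $\beta'_e-\beta_e=O(\tau E_i)$ and $n'_e=u_i^2\ell'_e+O(r_i(|u_i|o_i+o_i^2))$. By the Schl\"{a}fli formula, $\sum_e\ell'_e(\beta'_e-\beta_e)=O(\tau^2r_iE_i^2)$. For small $\tau$ the resulting error $\tau^2r_iE_i^2u_i^2$ is absorbed by the positive term. The other errors have the stated form.
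\end{proof}

\subsection{Variation of frames}

Now let $g$ be a smooth metric with Einstein tensor $\Ein=\operatorname{Ric}-\frac12Rg$. We identify bilinear forms with endomorphisms using $g$, and write $\cof B$ for the cofactor matrix of $B$. For a three-tensor $\Theta$ which is skew in its first two indices, put
\[
q(\Theta)=\frac12\sum_a\Big(\sum_b\Theta_{abb}\Big)^2-\frac18\sum\Theta_{abc}^2-\frac14\sum\Theta_{abc}\Theta_{acb}.
\]
For a one-form $w$ and an endomorphism $B$, let $(w\wedge B)(X,Y)=w(X)BY-w(Y)BX$. The first formula below is the classical expression of the Einstein-Hilbert functional through a connection with torsion. Compare its use in the positive energy proof of Nester \cite{Nes}.

\begin{proposition}
\label{p:frames}Let $L$ be a field of endomorphisms of $TM$ with $\det L>0$, and let $G=g(L\cdot,L\cdot)$. In a $g$-orthonormal frame put
\[
\Theta_{abc}=\langle(d^\nabla L)(L^{-1}e_a,L^{-1}e_b),e_c\rangle.
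\]
Then
\begin{equation}
\frac12\int R_G\,dV_G=\int\left(-\langle\Ein,L\rangle+q(\Theta)\det L\right)dV_g.\label{e:frames}
\end{equation}
For one-forms $w,p$ and symmetric $B$,
\begin{equation}
q(w\wedge B+p\wedge I)=\cof B(w,w)+\big((\tr B)g-B\big)(w,p)+|p|^2.\label{e:q}
\end{equation}
\end{proposition}

\begin{proof}
The connection $\nabla'=L^{-1}\nabla L$ preserves $G$. Its torsion has components $\Theta_{abc}$ in the $G$-orthonormal frame $L^{-1}e_a$, and its curvature is $L^{-1}\Rm L$. In dimension three the curvature operator is $-\Ein$ under the Hodge star, and $\Lambda^2L^{-1}$ is $L^T/\det L$. So the scalar curvature of $\nabla'$ is $R'=-2\langle\Ein,L\rangle/\det L$.

Write $\nabla'=\nabla^G+H$, with $H_{abc}$ skew in $b,c$. Then $\Theta_{abc}=H_{abc}-H_{bac}$. Tracing the curvature of $\nabla^G+H$ gives, up to a divergence,
\[
R_G-R'=\sum_a\Big(\sum_bH_{bba}\Big)^2-\sum H_{abc}H_{bac}.
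\]
If $Z=\sum H_{abc}H_{bac}$, then $\sum_b\Theta_{abb}=\sum_bH_{bba}$, $|\Theta|^2=2|H|^2-2Z$, and $\sum\Theta_{abc}\Theta_{acb}=3Z-|H|^2$. Hence the right side is $2q(\Theta)$, which proves (\ref{e:frames}).

For (\ref{e:q}), take $w=e_1$ and let $B_0$ be the restriction of $B$ to $e_1^\perp$. Substitution gives $q(w\wedge B)=\frac12((\tr B_0)^2-|B_0|^2)=\det B_0$. This is the first term, and the case $B=I$ is the last. The cross term of any $\Theta$ with $p\wedge I$ is $\sum p_a\Theta_{abb}$, which gives the middle term.
\end{proof}

\begin{remark}
Take $L=e^f(I-N\otimes df)$, where $A=g+\nabla N$ is symmetric. Then $d^\nabla L=e^fdf\wedge A$. Up to terms cubic in $df$, the integrand in (\ref{e:frames}) is
\[
e^f\left(\tfrac12R+\Ein(N,\nabla f)+\cof A(df,df)\right).
\]
When $N$ points to the centers, the first two terms integrate to $\sum e^{f_i}K_i$, and $\cof A$ is concentrated on the edges with the dual areas as weights. The next section makes this precise, to the extent that we need it.
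\end{remark}

\section{A smooth model for scalar curvature\label{s:model}}

In this section all lengths and centers are those of $d'$. We introduce a small parameter $\delta$. Constants $c_\delta,C_\delta$ may depend on $\kappa$, $\eta$ and $\delta$. A norm \emph{at scale $\rho$} is computed after dividing all lengths by $\rho$. Uniform bounds on derivatives are needed only up to a fixed order, say eight.

\subsection{The metric}

Lay out the tetrahedra of $\St_i$ in $\mathbb{R}^3$, with $v_i$ at the origin, along a spanning tree of the dual graph. The link is a sphere with boundedly many cells. Hence two positions obtained for one vertex differ by boundedly many rotations through deficit angles, and so by $O(E_ir_i)$. Choosing one position for each vertex gives a map $\Psi_i:\St_i\to\mathbb{R}^3$ which is affine on tetrahedra and distorts lengths by $1+O(E_i)$. The image angles around each edge at $v_i$ add up to a multiple of $2\pi$, which must be $2\pi$. Thus the link covers the unit sphere, and $\Psi_i$ is an embedding.

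Let $B_i$ be the ball about $v_i$ of radius $\rho_i=\theta\delta r_i$, and let $\lambda B_i$ be the concentric ball of radius $\lambda\rho_i$. Around each edge take the tube $(0,\ell'_{ij})\times Z_{ij}$, where $Z_{ij}$ is a cone disk of radius $\rho_{ij}=\theta^2\delta\ell'_{ij}$. Here $\theta>0$ is a small constant depending only on $\kappa$. It is chosen so that $\rho_{ij}\leq\rho_i/10$ and the tubes are disjoint outside the balls $\frac14B_i$.

Outside these balls, replace the cone metric of the tube by
\[
dt^2+d\varrho^2+\Big(1-\frac{\varepsilon'_{ij}}{2\pi}\vartheta(\varrho/\rho_{ij})\Big)^2\varrho^2d\psi^2,\qquad\psi\in\mathbb{R}/2\pi\mathbb{Z}.
\]
The fixed smooth function $\vartheta$ is $0$ near $0$ and $1$ near $1$. If $k_{ij}(z)$ is the Gauss curvature of the new disk $Z_{ij}$, then in the tube
\begin{equation}
\tfrac12R=k_{ij},\quad\Ein=-k_{ij}\,dt^2,\quad\int_{Z_{ij}}k_{ij}=\varepsilon'_{ij},\quad|k_{ij}|\leq CE_i\rho_i^{-2}.\label{e:tube}
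\end{equation}

At scale $\rho_i$, the shell $4B_i\setminus\frac14B_i$ is covered by boundedly many flat charts and cylindrical charts. In each of them the metric is Euclidean up to $O(E_i)$, with derivatives. After a rigid motion, each is within $O(E_i)$ of $\Psi_i$ in the Lipschitz norm. The transition maps are then within $O(E_i)$ of the identity, with derivatives, since their second derivatives are given by the Christoffel symbols. Averaging with a partition of unity gives one chart $\Phi_i$ on the shell with the same properties.

Interpolate between $\Phi_i$ and $\Psi_i$ on $\frac12B_i\setminus\frac14B_i$. This extends $\Phi_i$ to a bi-Lipschitz chart on $4B_i$, which we declare to be smooth. On $B_i\setminus\frac34B_i$ use a cutoff function to pass from the metric above to the Euclidean metric of this chart, which we keep on $\frac34B_i$. We obtain a smooth metric $g$ on $M$. It is flat outside the tubes and the $B_i$, and it satisfies
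\begin{equation}
g=g_{\mathrm{Eucl}}+O(E_i)\text{ at scale }\rho_i,\qquad|\Rm|\leq CE_i\rho_i^{-2}\qquad\text{on }4B_i.\label{e:ball}
\end{equation}
It is $(1+C\varepsilon_0)$-bi-Lipschitz to the original piecewise flat metric.

The same averaging gives a smooth chart on the part of $\St_i$ where the barycentric coordinate of $v_i$ exceeds $\frac1{10}$. At scale $r_i$, this chart is within $C_\delta E_i$ of $\Psi_i$, and in it $g$ is within $C_\delta E_i$ of the Euclidean metric, with derivatives. Using these charts, choose a smooth partition of unity $p_i$, supported where the barycentric coordinate exceeds $\frac15$, and put $r=\sum p_ir_i$. Once $\varepsilon_0$ is small in terms of $\delta$, the derivatives of $p_i$ and $r$ at scale $r_i$ are bounded by $C$. Moreover
\begin{equation}
|\Rm|\leq C_\delta E_i\,r^{-2}\quad\text{on the support of }p_i.\label{e:rm}
\end{equation}

\subsection{The vector field}

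By (\ref{e:closed}), the differences $d'^{\,2}_{jk}-d'^{\,2}_{kj}$ have a potential on each star. It follows that on each star there is a continuous function $\varphi$, unique up to a constant, which on a tetrahedron with center $y$ is $-\frac12|x-y|^2$ plus a constant. This is the usual lifting function of a weighted Delaunay triangulation (compare \cite{BI}). We have $|\nabla\varphi|\leq Cr$. Across a face $F$ the normal derivative jumps by $h_{ijk,l}+h_{ijk,m}\geq cr$. Therefore, as a distribution in the chart $\Psi_i$,
\begin{equation}
\nabla^2\varphi\geq-(1+C\varepsilon_0)I+cr\sum_Fn_F\otimes n_F\,dS_F,\label{e:convex}
\end{equation}
where $n_F$ is the unit normal and $dS_F$ is the area measure of $F$.

We mollify in the manner of Greene and Wu \cite{GW}. Fix a smooth radial probability density $\omega$ on the unit ball which is a positive constant on the ball of radius $\frac12$. Let $\varphi_\delta(x)$ be the average of $\varphi$ with weight $\omega(\operatorname{dist}_g(x,\cdot)/\delta r(x))\,dV_g$. Its gradient is globally defined. Put
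\[
N=(1-\sqrt\delta)\nabla\varphi_\delta,\qquad A=g+\nabla N.
\]

\begin{proposition}
\label{p:field}For small $\delta$, and $\varepsilon_0$ small in terms of $\delta$, the following hold.
\begin{enumerate}
\item $|N|\leq Cr$, and the derivatives of $N$ at scale $r$ are bounded by $C_\delta$.
\item $A\geq\frac12\sqrt\delta\,g$ on $M$.
\item $\cof A\geq c\delta^{-2}g$ on $3B_i$, and $\cof A(w,w)\geq c\delta^{-2}w(\partial_t)^2$ in the tubes outside the $B_i$.
\item In the tube of $\{i,j\}$, at distance at least $C\delta r_i$ from both ends,
\[
\langle N,\partial_t\rangle=d'_{ij}-t+O(\sqrt\delta\,r_i).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In the smooth chart at $v_i$, the function $\varphi_\delta$ differs by at most $C_\delta\varepsilon_0$, with derivatives at scale $r_i$, from
\[
x\mapsto\int(\varphi\circ\Psi_i^{-1})(x+\delta r(x)z)\,\omega(z)\,dz.
\]
It suffices to treat this function, and the first statement is clear. With $J=I+\delta z\otimes dr=I+O(\delta)$, its Hessian is
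\[
\int J^T(\nabla^2\varphi)J\,\omega\,dz+O(\delta).
\]
By (\ref{e:convex}) we get $A\geq(\sqrt\delta-C\delta)g$ plus a nonnegative contribution from each face. This proves the second statement.

Let $x\in3B_i$. If $\theta$ is small, every face containing $v_i$ meets the ball of radius $\delta r/2$ about $x$ in a set of area at least $c(\delta r)^2$. Its contribution to $A$ is thus at least $c\delta^{-1}n_F\otimes n_F-C\delta g$. The three faces of one tetrahedron give $A\geq c\delta^{-1}g$. In a tube, two faces containing the edge give $A\geq c\delta^{-1}(g-dt^2)$ in the same way. The third statement follows because $\cof$ is monotone on nonnegative matrices.

For the last statement, the average involves only tetrahedra containing $\{i,j\}$. In all of these $\partial_t\varphi=d'_{ij}-t$.
\end{proof}

\subsection{Comparison with the discrete curvature}

For a smooth function $u$, let $u_i$ be its mean over $3B_i$, and put
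\[
D_i=\int_{U_i}\cof A(du,du)\,dV_g,\qquad\mathcal{I}(u)=\int\left(\tfrac12Ru^2+\Ein(N,\nabla u^2)\right)dV_g.
\]
It is important that the constants in the next proposition do not depend on $\delta$.

\begin{proposition}
\label{p:compare}We have $r_io_i^2\leq CD_i$, and
\[
\Big|\mathcal{I}(u)-\sum_iu_i^2K'_i\Big|\leq C\sum_i\left(\delta r_iE_i^2u_i^2+\sqrt\delta\,E_i|u_i|\sqrt{r_iD_i}+\varepsilon_0D_i\right).
\]
\end{proposition}

\begin{proof}
Put $f=u^2$ and $f_i=u_i^2$. Let $\zeta_i$ be a radial cutoff function which is $1$ on $\frac32B_i$ and is supported in $2B_i$. We split the integrand of $\mathcal{I}$ using the functions $\zeta_i$ and $1-\sum\zeta_i$. The last piece lives in the tubes. On each line $\{z\}\times(0,\ell'_{ij})$ of a tube we extend $\zeta_i$ by $1$ for $t\leq\rho_i$, and similarly at the other end.

\emph{The balls.} By Proposition \ref{p:field}, $\int_{3B_i}|du|^2\leq C\delta^2D_i$. Using (\ref{e:ball}) and the Poincar\'{e} inequality,
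\[
\int_{2B_i}|\Rm|\left(|f-f_i|+r_i|df|\right)\leq CE_i\left(\sqrt\delta\,|u_i|\sqrt{r_iD_i}+\delta D_i\right).
\]
So, with an allowed error, the ball contributes $f_i\int\frac12\zeta_iR$.

Let $X$ be the position vector field of the chart $\Phi_i$, so that $\nabla X=I+O(E_i)$. Since $\dv\Ein=0$ and $\tr\Ein=-\frac12R$, integrating $\dv(\zeta_i\Ein X)$ gives
\[
\int\tfrac12\zeta_iR=\int\Ein(X,\nabla\zeta_i)+O(\rho_iE_i^2).
\]
On the support of $\nabla\zeta_i$ the curvature is given by (\ref{e:tube}), and $\langle X,\partial_t\rangle=t+O(\rho_iE_i)$. Integrating by parts in $t$,
\[
\int\tfrac12\zeta_iR=\sum_j\int_{Z_{ij}}k_{ij}(z)\int_0^{\ell'_{ij}}\zeta_i\,dt\,dz+O(\delta r_iE_i^2).
\]

\emph{The tubes.} With an allowed error, we have now expressed $\mathcal{I}(u)$ as the sum over edges of $\int_{Z_{ij}}k_{ij}(z)Q(z)\,dz$, where
\begin{align*}
Q(z)&=\int_0^{\ell'_{ij}}\left(\tilde f-(1-\zeta_i-\zeta_j)\langle N,\partial_t\rangle\,\partial_tf\right)dt,\\
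\tilde f&=(1-\zeta_i-\zeta_j)f+\zeta_if_i+\zeta_jf_j.
\end{align*}
We compare this with the exact identity
\begin{equation}
\int_0^{\ell'_{ij}}\left(\tilde f-(d'_{ij}-t)\,\partial_t\tilde f\right)dt=f_id'_{ij}+f_jd'_{ji}.\label{e:line}
\end{equation}
Let $a(z)$ be the integral of $|\partial_tu|^2$ over $\rho_i\leq t\leq\ell'_{ij}-\rho_j$. Let $b(z)$ be the supremum of $|u-u_i|$ on $\rho_i\leq t\leq2\rho_i$, plus the corresponding supremum at the other end. Proposition \ref{p:field} and the Poincar\'{e} inequality bound the means over $Z_{ij}$:
\[
\operatorname{mean}a\leq CD_i/r_i^2,\qquad\operatorname{mean}b^2\leq C\delta D_i/r_i.
\]
Both $|u_j-u_i|$ and the values of $|u-u_i|$ on this part of the line are at most $b+C\sqrt{r_ia}$. This proves $r_io_i^2\leq CD_i$.

Next use the last part of Proposition \ref{p:field} in the middle of the line, and $|N|\leq Cr$ within $C\delta r_i$ of its ends. We find that $Q(z)$ differs from (\ref{e:line}) by at most
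\[
Cr_i\left(|u_i|+b+\sqrt{r_ia}\right)\left(b+\sqrt{\delta r_ia}\right).
\]
By (\ref{e:tube}), the integral of this against $|k_{ij}|$ is at most $C\sqrt\delta\,E_i(|u_i|\sqrt{r_iD_i}+D_i)$. The integral of (\ref{e:line}) against $k_{ij}$ is $\varepsilon'_{ij}(f_id'_{ij}+f_jd'_{ji})$, and the sum of these numbers is $\sum f_iK'_i$.
\end{proof}

We now combine Propositions \ref{p:gain} and \ref{p:compare}. If $\delta$ is a sufficiently small multiple of $\tau^2$, then for every smooth $u$
\begin{equation}
\mathcal{I}(u)\geq\sum_iu_i^2K_i+\sum_i\left(2\gamma r_iE_i^2u_i^2-C\tau E_i|u_i|\sqrt{r_iD_i}-C\varepsilon_0D_i\right),\label{e:key}
\end{equation}
where $\gamma=c\tau$. By Young's inequality,
\begin{equation}
C\tau E_i|u_i|\sqrt{r_iD_i}\leq\gamma r_iE_i^2u_i^2+C'\tau D_i,\label{e:young}
\end{equation}
with $C'$ depending only on $\kappa$. Fix $\tau$ so small that no point lies in more than $1/(C'\tau)$ of the sets $U_i$. Then fix $\delta$.

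\section{From discrete to smooth scalar curvature\label{s:fixed}}

Inequality (\ref{e:key}) differs from a bound for the conformal Laplacian of $g$ by the term $\Ein(N,\nabla u^2)$. By Proposition \ref{p:frames}, that term is produced by the change of frame $I-N\otimes d\log u^2$. We look for a metric which is obtained in this way from its own ground state $u$. We smooth $u$ to get compactness, and we switch off the change of frame where $u$ varies quickly.

The remaining parameters are chosen in the following order: $s$ and $b$ small, $\Lambda$ large, $\xi$ small, and finally $\varepsilon_0$. All $C^k$ norms in this section are taken at scale $r$. Put $\sigma'=\sigma-\eta|\sigma|$ and
\[
P=(\tr A)g-A.
\]
Both $P$ and $\cof A$ lie between $c_\delta g$ and $C_\delta g$.

\subsection{A fixed point}

Let $\mathcal{K}$ be the set of $C^3$ fields of endomorphisms $S$ with $\|S\|_{C^3}\leq b$. For $S\in\mathcal{K}$ put
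\[
\Gamma=g\big((I-S)\cdot,(I-S)\cdot\big).
\]
Let $u>0$ be the normalized first eigenfunction of
\begin{equation}
-8\triangle_\Gamma u+(R_\Gamma-\sigma')u=\mu r^{-2}u.\label{e:ground}
\end{equation}
By (\ref{e:small}) and (\ref{e:rm}), $r^2|R_\Gamma-\sigma'|\leq C_\delta$. The Rayleigh quotient, tested on one bump function for the upper bound, gives $|\mu|\leq C_\delta$. The Harnack and Schauder estimates \cite{GT} then show that
\begin{equation}
\|d\log u\|_{C^{1,1/2}}\leq C_\delta.\label{e:harnack}
\end{equation}

Define $\bar u$ and $v$ by the linear equation
\begin{equation}
\bar u-s^2r^2\dv_g(P\nabla\bar u)=u,\qquad v=u-\bar u.\label{e:resolvent}
\end{equation}
By (\ref{e:harnack}), the functions $(1\pm C_\delta s^2)u$ are barriers. Thus $|v|\leq C_\delta s^2u\leq\frac12u$. By the Schauder estimates,
\[
w=2\,d\bar u/\bar u
\]
is bounded in $C^{3,1/2}$ by a constant depending on $\delta$ and $s$. Multiplying (\ref{e:resolvent}) by $v/(sr)^2$ and integrating gives
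\[
\int\frac{v^2}{(sr)^2}=\int P(d\bar u,du)-\int P(d\bar u,d\bar u).
\]
Therefore, with a constant independent of $s$,
\begin{equation}
\int\left(|d\bar u|^2+\frac{v^2}{(sr)^2}\right)dV_g\leq C_\delta\mathcal{D},\qquad\text{where }\mathcal{D}=\int|du|^2\,dV_g.\label{e:energy}
\end{equation}

Let $\bar u_i$ be the mean of $\bar u$ over $3B_i$, and measure the local variation of $u$ by
\[
e_i=\frac1{r_i\bar u_i^2}\int_{U_i}\left(|d\bar u|^2+r^{-2}v^2\right)dV_g.
\]
Let $\psi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $\operatorname{dist}$ the graph distance, put
\[
\chi_i=\min_j\left(\psi(e_j/\xi)+\frac{\operatorname{dist}(i,j)}\Lambda\right),\qquad\chi=\sum_i\chi_ip_i.
\]
Then $0\leq\chi\leq1$, the function $\chi$ is bounded in $C^4$, and $r|d\chi|\leq C/\Lambda$. If $\chi_i>0$, then $e_i<2\xi$. On $\St_i$ the quantities $w$ and $v/\bar u$ are then small in $L^2$ and bounded in H\"{o}lder norms. By interpolation, for $\xi$ small,
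\begin{equation}
\|\chi N\otimes w\|_{C^3}\leq b,\qquad\text{and}\qquad r|w|+|v|/\bar u\leq b\ \text{ on }\operatorname{supp}\chi.\label{e:cut}
\end{equation}

Hence $S\mapsto\chi N\otimes w$ maps $\mathcal{K}$ into itself. It is continuous because the first eigenvalue is simple, and its image is bounded in $C^{3,1/2}$. By Schauder's fixed point theorem there is an $S$ with
\[
S=\chi N\otimes w,\qquad\text{i.e.,}\quad S(X)=\chi\,w(X)N.
\]
Repeating the elliptic estimates shows that $S$, $\Gamma$ and $u$ are smooth. We use this $S$ from now on.

Call a vertex $i$ \emph{bad} if $\chi$ is not identically $1$ on $U_i$. Each bad vertex is within graph distance $\Lambda+C$ of a vertex $j$ with $e_j>\xi$. By (\ref{e:harnack}) and (\ref{e:energy}),
\begin{equation}
\sum_{i\text{ bad}}r_i\bar u_i^2\leq C_*\mathcal{D}.\label{e:bad}
\end{equation}
Here and below, $C_*$ may depend on all the parameters except $\varepsilon_0$. It does not depend on $M$ or $T$.

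\subsection{The sign of the total curvature}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Proposition \ref{p:frames} to $L=u^2(I-S)$, so that $G=u^4\Gamma$. Since $w$ is closed and $\nabla N=A-I$,
\[
u^{-2}d^\nabla L=\chi w\wedge A+\Big(2\frac{du}u-\chi w\Big)\wedge I-2\frac{du}u\wedge S+w\wedge(N\otimes d\chi).
\]
By (\ref{e:cut}), we may drop the last two terms, replace $I-S$ by $I$ in $\Theta$ and $\det L$, and replace $u\chi w$ by $2\chi\,d\bar u$. This changes the integrand $q(\Theta)\det L$ by at most $C_\delta(b+\Lambda^{-1})(|du|^2+|d\bar u|^2)$. Using (\ref{e:q}) and (\ref{e:energy}), we obtain
\begin{align*}
\frac12\int R_G\,dV_G\geq{}&\mathcal{J}-C_\delta(b+\Lambda^{-1})\mathcal{D}\\
&+4\int\left(\chi^2\cof A(d\bar u,d\bar u)+\chi P(d\bar u,du-\chi d\bar u)+|du-\chi d\bar u|^2\right),
\end{align*}
where
\[
\mathcal{J}=\int u^2\left(\tfrac12R+\chi\Ein(N,w)\right).
\]

The cross term is the reason for the choice (\ref{e:resolvent}). We have $du-\chi d\bar u=dv+(1-\chi)d\bar u$, and the second summand contributes a nonnegative amount. For the first, (\ref{e:resolvent}) and (\ref{e:energy}) give
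\[
\int\chi P(d\bar u,dv)=\int\frac{\chi v^2}{(sr)^2}-\int vP(d\bar u,d\chi)\geq-C_\delta\Lambda^{-1}\mathcal{D}.
\]
Also $2\chi^2\cof A(d\bar u,d\bar u)+4|du-\chi d\bar u|^2\geq c_\delta|du|^2$. Taking $b$ small and $\Lambda$ large, we conclude that
\begin{equation}
\frac12\int R_G\,dV_G\geq\mathcal{J}+2\int\chi^2\cof A(d\bar u,d\bar u)+c_\delta\mathcal{D}.\label{e:one}
\end{equation}

Next put $\mathcal{G}=\sum r_iE_i^2\bar u_i^2$. We have
\[
\mathcal{J}-\mathcal{I}(\bar u)=\int(u^2-\bar u^2)\left(\tfrac12R+\chi\Ein(N,w)\right)-\int(1-\chi)\bar u^2\Ein(N,w).
\]
The first integral is at most $C_\delta s\sqrt{\mathcal{GD}}$ in absolute value, by (\ref{e:rm}), (\ref{e:harnack}), (\ref{e:energy}) and (\ref{e:cut}). The second is supported in the sets $U_i$ with $i$ bad, so it is at most $C_*\varepsilon_0\mathcal{D}$ by (\ref{e:bad}). Thus
\begin{equation}
\mathcal{J}\geq\mathcal{I}(\bar u)-C_\delta s\sqrt{\mathcal{GD}}-C_*\varepsilon_0\mathcal{D}.\label{e:two}
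\end{equation}

Now apply (\ref{e:key}) to $\bar u$. At a vertex which is not bad we use (\ref{e:young}), and note that $\chi=1$ on $U_i$. At a bad vertex we use $E_i\bar u_i\sqrt{r_iD_i}\leq\varepsilon_0(r_i\bar u_i^2+D_i)$ and (\ref{e:bad}). By the choice of $\tau$,
\begin{equation}
\mathcal{I}(\bar u)\geq\sum_i\bar u_i^2K_i+\gamma\mathcal{G}-\int\chi^2\cof A(d\bar u,d\bar u)-C_*\varepsilon_0\mathcal{D}.\label{e:three}
\end{equation}

It remains to use the hypothesis $K_i\geq\frac12\sigma m_i$. Each tetrahedron distributes its volume with bounded coefficients of sum one. By the Poincar\'{e} inequality, $\sum\bar u_i^2m_i$ therefore differs from the integral of $\bar u^2$ in the piecewise flat metric by at most
\[
\frac\eta4\int\bar u^2\,dV_g+C_\delta\sum_ir_i^2\int_{U_i}|d\bar u|^2\,dV_g.
\]
The ratio of $\bar u^2$ times the piecewise flat volume form to $u^2dV_\Gamma$ is within $C_\delta(s^2+b+\varepsilon_0)$ of $1$. Since $|\sigma|r_i^2\leq\varepsilon_0$, we get, for $s$, $b$ and $\varepsilon_0$ small,
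\begin{equation}
\sum_i\bar u_i^2K_i\geq\frac{\sigma'}2\int u^2\,dV_\Gamma-C_*\varepsilon_0\mathcal{D}.\label{e:four}
\end{equation}

Add (\ref{e:one})--(\ref{e:four}). For $s$ small in terms of $\gamma$ and $\delta$, the term $C_\delta s\sqrt{\mathcal{GD}}$ is at most $\frac12(\gamma\mathcal{G}+c_\delta\mathcal{D})$. Finally choose $\varepsilon_0$ with $C_*\varepsilon_0\leq\frac12c_\delta$ for the total of the constants $C_*$. The result is
\[
\int R_G\,dV_G-\sigma'\int u^2\,dV_\Gamma\geq\gamma\mathcal{G}.
\]
Since $G=u^4\Gamma$, equation (\ref{e:ground}) shows that the left side is $\mu\int r^{-2}u^2\,dV_\Gamma$. Thus $\mu\geq0$, and $\mu>0$ unless all the deficits vanish. Pairing (\ref{e:ground}) with the positive first eigenfunction of $-8\triangle_\Gamma+R_\Gamma$ gives $\lambda_1\geq\sigma'$, with strict inequality if $\mu>0$. The bi-Lipschitz constant of $\Gamma$ is at most $1+C(b+\varepsilon_0)$, which is less than $1+\eta$.
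\end{proof}

\section{Examples of metrics\label{s:examples}}

\subsection{Fine Delaunay triangulations}

\begin{proof}[Proof of Theorem \ref{t:converse}]
We first build the triangulations, by the perturbation method of Boissonnat-Dyer-Ghosh \cite{BDG}. Let $\varrho$ be small and choose a maximal $\varrho$-separated set in $(M,g)$. Move its points one at a time, each by at most $\varrho/10$. Arrange that, in normal coordinates, the point being moved ends at distance at least $\alpha\varrho$ from every line, plane and sphere determined by two, three or four earlier points within $20\varrho$ of it. There are boundedly many of these, so a volume count permits a universal $\alpha>0$.

The determinants which test whether four nearby points are coplanar, or five are cospherical, are now bounded away from zero at scale $\varrho$. Nearby systems of normal coordinates agree up to a rigid motion and an error $O(\varrho^3)$. So they give the same Delaunay tetrahedra, and these triangulate $M$. With geodesic edge lengths, the perpendicular bisector metric is $2\kappa_0$-regular for a universal $\kappa_0$, and its deficits are $O(\varrho^2)$. In the rest of this proof, constants may depend on $g$.

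Let $m_i$ be the barycentric volumes, and put $k_i=\frac12R_g(v_i)m_i$. Then $|K_i|,|k_i|\leq C_0m_i$. By the convergence theorem of \cite{CMS}, the measures $\sum K_i\delta_{v_i}$ converge weakly to $\frac12R_g\,dV_g$ as $\varrho\to0$. So the numbers $s_i=k_i-K_i$ satisfy $|s_i|\leq2C_0m_i$ and define measures tending weakly to zero.

We correct the curvature by a conformal change $\ell_{ij}(f)=e^{(f_i+f_j)/2}\ell_{ij}$. Put $B=C_0+2$, keep the $m_i$ fixed, and seek $f(t)$ for $0\leq t\leq1$, with $f(0)=0$ and
\begin{equation}
K_i(f(t))+Bm_if_i(t)=(1-t)K_i(0)+tk_i.\label{e:path}
\end{equation}
By the formula for the variation of curvature in \cite[Section 5.3]{G}, this is the differential equation
\begin{equation}
\sum_j\Big(2\frac{\ell^*_{ij}}{\ell_{ij}}-\frac{\varepsilon_{ij}\ell_{ij}}4\Big)(\dot f_i-\dot f_j)+(K_i+Bm_i)\dot f_i=s_i,\label{e:ode}
\end{equation}
where $\ell^*_{ij}$ is the dual area. Suppose $\max|f|$ is below a small constant, which is less than $1/B$. Then the metric is $\kappa_0$-regular, and $K_i+Bm_i\geq m_i$ by (\ref{e:path}). The weights in (\ref{e:ode}) are comparable to $\varrho$. Indeed, the lengths near each edge are close to those of a flat regular configuration, in which $\ell^*_{ij}$ is the area of a convex polygon with sides comparable to $\varrho$ and angles bounded away from $0$ and $\pi$.

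The quadratic form of (\ref{e:ode}) therefore controls the $H^1$ norm of the piecewise linear extension of $\dot f$, uniformly in $\varrho$ and $t$. By Rellich's theorem, $\sum s_i\dot f_i=o(1)\|\dot f\|_{H^1}$. Hence $\|\dot f\|_{H^1}\to0$, uniformly in $t$.

For $y>0$ let $\nu(y)$ be the sum of the $m_i$ with $\dot f_i>y$. Testing (\ref{e:ode}) with $(\dot f-y)_+$ and using the Sobolev inequality gives
\[
\nu(y')\leq C(y'-y)^{-6}\nu(y)^5\qquad\text{for }y'>y.
\]
Stampacchia's iteration \cite{St} yields $\max\dot f\leq y+C\nu(y)^{2/3}$. Since $\nu(y)\to0$ for each $y$, and the same argument applies to $-\dot f$, we have $\max|\dot f|\to0$ uniformly. So for small $\varrho$ the solution exists up to $t=1$, and $\max|f(1)|\to0$.

By (\ref{e:path}), $K_i(f(1))=(\frac12R_g(v_i)+o(1))m_i$. The edge lengths and the volumes have changed by factors $1+o(1)$, so all the assertions follow.
\end{proof}

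\subsection{Large deficits}

\begin{proof}[Proof of Theorem \ref{t:large}]
Take any triangulation of $M$, and subdivide each tetrahedron by coning its boundary to a new vertex. Give the old edges length $1$ and the new edges length $6$. All tetrahedra are now congruent pyramids over an equilateral triangle. They contain their circumcenters in their interiors, so the perpendicular bisector metric is $\kappa_1$-regular for a universal $\kappa_1$.

All dihedral angles are acute. Each new edge lies in three tetrahedra, so its deficit exceeds $\pi/2$. Thus $K_i>0$ at the new vertices. At an old vertex, each old tetrahedron containing it supplies one new edge, which contributes more than $3\pi/2$ to $K_i$. It also supplies six dihedral angles on old edges at that vertex, which subtract less than $6\cdot\frac\pi2\cdot\frac12=3\pi/2$. The remaining terms $2\pi d_{ij}$ are positive.
\end{proof}

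\section{Rigidity and the Yamabe invariant\label{s:rigidity}}

\begin{proof}[Proof of Corollary \ref{c:sign}]
Suppose $K_i\geq0$ for all $i$ and some deficit is nonzero. Theorem \ref{t:main}, with $\sigma=0$, gives a metric $\Gamma$ with $\lambda_1>0$. If $u$ is the first eigenfunction, then $u^4\Gamma$ has positive scalar curvature. This proves the second statement, and one direction of the first. For the other direction, apply Theorem \ref{t:converse} with $0<\sigma<\min R_g$.
\end{proof}

\begin{remark}
The rigidity theorem of \cite{G} for Ricci flat metrics concerns conformal variations on a fixed triangulation. Corollary \ref{c:sign} allows the triangulation and all the lengths to change, and it assumes only an inequality. It also contains the rigidity part of a discrete positive mass theorem. Consider an orientable triangulated manifold which agrees outside a compact set with a periodic flat metrized triangulation of $\mathbb{R}^3$. If it is $\kappa$-regular, has deficits at most $\varepsilon_0(\kappa,\frac12)$ in absolute value, and has $K_i\geq0$, then it is flat. To see this, close it up using a sparse sublattice of the periods. The result has the three-torus as a summand.
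\end{remark}

\begin{proof}[Proof of Corollary \ref{c:yamabe}]
Since $\mathcal{Y}(M)\leq0$, every conformal class has a metric of unit volume whose scalar curvature is constant and equal to the Yamabe constant of the class. Theorem \ref{t:converse} then gives $\mathcal{Y}_{\kappa,\varepsilon_0}(M)\geq\mathcal{Y}(M)$ for every $\varepsilon_0$.

Conversely, fix $0<\eta<1$ and let $\varepsilon_0\leq\varepsilon_0(\kappa,\eta)$. Let $\Gamma$ be the metric given by Theorem \ref{t:main} for a competitor with scalar curvature at least $\sigma$. As $M$ has no metric of positive scalar curvature, $\lambda_1\leq0$, and so $\sigma\leq0$. By H\"{o}lder's inequality, the Yamabe constant of $\Gamma$ is at least $\lambda_1\operatorname{Vol}(\Gamma)^{2/3}$. Therefore
\[
\mathcal{Y}(M)\geq(1+\eta)^3\,\sigma\mathcal{V}^{2/3}.
\]
Taking the supremum and letting $\eta\to0$ proves the convergence. The value of $\mathcal{Y}(M)$ for a hyperbolic manifold is a consequence of Perelman's work; see \cite{And}.
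\end{proof}

\end{document}
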